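\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{mathptmx}
\usepackage[margin=3cm]{geometry}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{-0.01mm}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}^\dag}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\vf}{\varphi}
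\newcommand{\tB}{\widetilde{B}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\oT}{\overline{T}}
\newcommand{\oU}{\overline{U}}
\newcommand{\dimv}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\sub}{Sub}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\def\proof{\medskip\noindent {\it Proof --- \ }}
\def\cqfd{\hfill $\Box$ \bigskip}
\def\finex{\hfill$\diamond$}

\begin{document}

\title{\bf Traces, rigid modules and partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gei{\ss}, Leclerc and Schr\"oer
that complete rigid modules over a preprojective algebra define cluster
algebras inside the coordinate rings of a partial flag variety and of its
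open cell. It follows two invariants of the endomorphism algebra through
mutation: the number of independent traces and the Cartan determinant.

\smallskip
\begin{center}
{\bf R\'esum\'e}
\end{center}

Nous donnons une preuve courte du th\'eor\`eme de Gei{\ss}, Leclerc et
Schr\"oer sur les alg\`ebres amass\'ees des vari\'et\'es de drapeaux
partiels. Elle repose sur deux invariants de l'alg\`ebre des endomorphismes
d'un module rigide complet: le nombre de traces ind\'ependantes et le
d\'eterminant de Cartan.
\end{abstract}

\setcounter{tocdepth}{1}
{\small \tableofcontents}

\section{Introduction}

Fix a complex algebraic group $G$, simple, simply connected and of type
$A$, $D$ or $E$, and a parabolic subgroup $P$ with unipotent radical $N_P$.
Gei{\ss}, Leclerc and Schr\"oer \cite{GLS} attached to $P$ a category
$\sub Q$ of modules over the preprojective algebra $\La$. They proved that
the complete rigid modules of $\sub Q$ obtained by mutation from an explicit
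one give the clusters of two cluster algebras. The first lies in $\C[N_P]$,
and its cluster monomials belong to the dual semicanonical basis
\cite[Th.~9.3]{GLS}. The second lies in the multi-homogeneous coordinate
ring of $P\backslash G$, and its additional coefficients are read off from
socles \cite[Th.~10.2]{GLS}. We give a short proof of both statements
(Theorems~\ref{thm1} and~\ref{thm2}).

The original argument completes a rigid module of $\sub Q$ to a maximal
rigid $\La$-module, and imports the mutation theory of \cite{GLS2}. That
theory passes through tilting modules, finiteness of global dimension and
the no loop theorem. One also needs the bound of \cite{GS} on the number of
summands, the initial modules of \cite{GLS4} and the multiplication formula
of \cite{GLS3}. The passage to $P\backslash G$ uses an identity for socles,
quoted in \cite[Prop.~10.1]{GLS}, and a second verification of the matrix
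mutation rule.

Mutation was later developed in a larger family of categories
\cite{BIRS,GLS5}, by constructing cluster tilting objects. Loops and
$2$-cycles are again controlled there by global dimension (see also
\cite{Pr}). The lifting to $P\backslash G$ was categorified by Demonet and
Iyama \cite{DI}, studied in other types by Kadhem \cite{Ka}, and recovered
by Francone \cite{Fr} from a general homogenization procedure. These three
works take the cluster structure on $N_P$ as given.

Our proof keeps track of two numbers attached to the endomorphism algebra
$A$ of a complete rigid module, namely $\dim A/[A,A]$ and the determinant of
the Cartan matrix. For the initial module both are computed from a single
factorization property, and one exchange sequence carries them across a
mutation. The first number excludes loops and $2$-cycles. The second lets us
write the exchange matrix, including the rows needed for $P\backslash G$, as
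part of the inverse of a matrix of dimensions of $\Hom$-spaces. Both
mutation rules then come from one change of basis. The bound on the number
of summands is a count of transcendence degree. The proof uses no
Auslander--Reiten theory, no tilting or cluster tilting theory, and no
global dimension.

Several ideas are borrowed. The use of traces against loops goes back to
Lenzing \cite{Le}, and its application to $2$-cycles appears in \cite{GLS2}.
Transporting traces through mutation is modelled on the invariance of rigid
potentials \cite{DWZ}. The relation between exchange matrices and inverse
Cartan matrices comes from \cite{GLS2}, and the description of mutation as a
product of matrices from \cite{BFZ}. The triangularity in
Proposition~\ref{initial} reflects the quasi-hereditary structure found in
\cite{GLS5}. Other sources are indicated where they are used.

Apart from textbook material, the only result we quote in the proof is
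Lusztig's construction of the semicanonical basis, stated in \ref{lusztig}.
In particular the multiplication formula is reproved in the case we need.
We do not revisit the finite type classification or the conjectures
of~\cite{GLS}.

\section{Coordinate algebras}

\subsection{}
Let $I$ be the set of vertices of the Dynkin diagram, and $n=|I|$. Choose
opposite Borel subgroups $HN$ and $HN^-$ of $G$, and let $x_i(t)\ (i\in I)$
be the simple root subgroups of $N$. We write $\alpha_i$, $\varpi_i$, $s_i$
for the simple roots, fundamental weights and simple reflections, and $W$
for the Weyl group. The invariant scalar product is normalized by
$(\alpha_i,\alpha_i)=2$. For an integer $b$ put $b^\pm=\max(\pm b,0)$.

Fix a partition $I=J\sqcup K$ with $J\neq\emptyset$. Let $B_K\supseteq HN$
and $B_K^-\supseteq HN^-$ be the opposite parabolic subgroups whose Levi
factor has simple roots $\alpha_i\ (i\in K)$, and let $N_K$ be the unipotent
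radical of $B_K$. Let $w_0$ and $w_0^K$ be the longest elements of $W$ and
of $\langle s_i\mid i\in K\rangle$, of lengths $r$ and $r_K$. We set
\[
d=r-r_K=\dim N_K.
\]
Define derivations of $\C[N]$ by
$(e_i^\dag f)(x)=\frac{\partial}{\partial t}f(x_i(t)x)|_{t=0}$. The group
$N$ is the semidirect product of $N_K$ and the subgroup generated by the
$x_i(t)\ (i\in K)$. Restriction therefore gives an identification
\[
\C[N_K]=\{f\in\C[N]\mid e_i^\dag f=0 \mbox{ for all } i\in K\}.
\]

\subsection{}
For a dominant weight $\lambda=\sum_i\lambda_i\varpi_i$, let $L(\lambda)$ be
the space of $F\in\C[G]$ such that $F(yhg)=h^\lambda F(g)$ for $y\in N^-$,
$h\in H$, $g\in G$. The multi-homogeneous coordinate ring
$\C[B_K^-\backslash G]$ is the sum of the $L(\lambda)$ with $\lambda_i=0$
for $i\in K$. Restriction to $N$ maps $L(\lambda)$ isomorphically onto
\[
\{f\in\C[N]\mid (e_i^\dag)^{\lambda_i+1}f=0\mbox{ for all } i\in I\}.
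\]
This is the dual form of the presentation of a simple module by generators
and relations \cite[\S 21.4]{Hu}.

Let $\Delta_j\in L(\varpi_j)$ be the principal minor, which restricts to $1$
on $N$. We view $f\in\C[N]$ as a rational function on $G$ of degree $0$, by
setting $f(yhx)=f(x)$ for $yhx\in N^-HN$. For $0\neq f\in\C[N_K]$, the
homogeneous element of least degree of $\C[B_K^-\backslash G]$ restricting
to $f$ is then
\begin{equation}\label{lift}
\widetilde f=f\prod_{j\in J}\Delta_j^{a_j(f)},
\qquad a_j(f)=\max\{s\mid (e_j^\dag)^sf\neq0\}.
\end{equation}

\subsection{}
A {\em seed} consists of algebraically independent elements $\xi_p$ and an
integer matrix $(b_{pl})$. The columns are labelled by a subset of the
indices, called mutable, on which the matrix is skew-symmetric. The mutation
in direction $k$ \cite{FZ} replaces $\xi_k$ by $\xi_k^*$ and $(b_{pl})$ by
$(b'_{pl})$, where
\begin{equation}\label{FZ}
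\xi_k\xi_k^*=\prod_p\xi_p^{b_{pk}^+}+\prod_p\xi_p^{b_{pk}^-},
\qquad
b'_{pl}=
\begin{cases}
-b_{pl} & \mbox{if } k\in\{p,l\},\\
b_{pl}+b_{pk}^+b_{kl}+b_{pk}b_{kl}^- & \mbox{otherwise.}
\end{cases}
\end{equation}
The cluster algebra is generated by the variables of all the seeds obtained
by iterating this operation. Its rank is the number of mutable indices. The
remaining variables generate the coefficient ring, and are not inverted.

\section{Extensions of $\La$-modules}

\subsection{}\label{complex}
Replace each edge of the Dynkin diagram by two opposite arrows $a,a^*$, and
choose signs with $\epsilon(a^*)=-\epsilon(a)$. The preprojective algebra
$\La$ is the quotient of the path algebra over $\C$ by the relation
$\sum_a\epsilon(a)aa^*=0$. It is finite-dimensional, and so are all our
modules. Reversing the arrows makes vector space duality into a
self-duality of the module category, which fixes the simple modules $S_i$.
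Dimension vectors are regarded as elements of the root lattice, and we put
$[M,M']=\dim\Hom(M,M')$.

For two modules $M,M'$, let $C^0=C^2$ be the space of $I$-graded linear maps
$M\to M'$. Let $C^1$ be the space of families $z=(z_a)$ of linear maps
$z_a\colon M_i\to M'_j$, one for each arrow $a\colon i\to j$. The formulas
\[
(\partial h)_a=ah-ha,\qquad
\partial z=\sum_a\epsilon(a)(az_{a^*}+z_aa^*)
\]
define a complex $C(M,M')$ with $H^0=\Hom(M,M')$ and $H^1=\Ext^1(M,M')$. The
extension defined by a cocycle $z$ is $E_z=M'\oplus M$, with action
$a(m',m)=(am'+z_am,am)$.

The pairings $\tr(hh')$ and $\sum_a\epsilon(a)\tr(z_az'_{a^*})$ identify
$C^p(M',M)$ with the dual of $C^{2-p}(M,M')$. By cyclicity of the trace they
are functorial, and the differentials are transposes of each other up to
sign. Taking cohomology and Euler characteristics, we get the well-known
formulas \cite{CB,GLS3}
\begin{gather}
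\Ext^1(M,M')\cong \Ext^1(M',M)^*\quad\mbox{functorially in $M$ and $M'$},
\label{dual}\\
\dim\Ext^1(M,M')=[M,M']+[M',M]-(\dimv M,\dimv M').\label{CB}
\end{gather}
We say that $M$ and $M'$ are {\em orthogonal} if $\Ext^1(M,M')=0$. By
(\ref{dual}) this relation is symmetric, and we use this freely. A module
orthogonal to itself is {\em rigid}. The $S_i$ are rigid. The injective
hulls $Q_i$ of the $S_i$ are orthogonal to every module, so they are also
the $n$ indecomposable projective modules.

\subsection{}
The next lemma has two consequences, which will serve several times.

\begin{Lem}\label{square}
Let $R$ be rigid, and let $f\colon R\to M$ and $g\colon R\to M'$ be
homomorphisms. If both
\[
f^*\colon\Ext^1(M,M')\to\Ext^1(R,M')
\quad\mbox{and}\quad
g^*\colon\Ext^1(M',M)\to\Ext^1(R,M)
\]
are injective, then $M$ and $M'$ are orthogonal.
\end{Lem}

\proof
By (\ref{dual}), $f_*\colon\Ext^1(M',R)\to\Ext^1(M',M)$ is onto. The map
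$g^*f_*$ factors through $\Ext^1(R,R)=0$. Since $g^*$ is injective,
$\Ext^1(M',M)=0$.
\cqfd

Let $\E_i$ be the functor which divides a module by the $S_i$-isotypic part
of its socle. As $S_i$ is rigid, $\Hom(S_i,\E_iM)=0$ for every $M$. The
following was proved geometrically in \cite[Prop.~5.2]{GLS}.

\begin{Cor}\label{Erigid}
If $R$ is rigid, so is $\E_iR$. Dually, the radical of a rigid module with
simple top is rigid.
\end{Cor}

\proof
Take $M=M'=\E_iR$, and let $f=g$ be the projection. Then $f^*$ is injective
because $\Hom(\ker f,M)=0$.
\cqfd

Suppose that $\dim\Ext^1(M,M')=1$, and choose non-split sequences
\begin{equation}\label{pair}
0\to M'\to E\to M\to0,\qquad 0\to M\to E'\to M'\to0.
\end{equation}
For statements close to the next one, see \cite{GLS5,Gu}.

\begin{Cor}\label{max}
If $R$ is rigid, each of the functors $\Hom(R,-)$ and $\Hom(-,R)$ is exact
on at least one of the sequences $(\ref{pair})$. In particular
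$[R,M]+[R,M']=\max([R,E],[R,E'])$.
\end{Cor}

\proof
If $f\colon R\to M$ does not lift to $E$, then $f^*$ is nonzero on the line
$\Ext^1(M,M')$, hence injective. The same holds for a map $g\colon R\to M'$
which does not lift to $E'$. By Lemma~\ref{square}, $f$ and $g$ cannot both
exist. The claim for $\Hom(-,R)$ is dual.
\cqfd

\section{The functions $\vf_M$}

\subsection{}\label{lusztig}
For a word $\jj=(j_1,\ldots,j_m)$ in $I$, let $\F_\jj(M)$ be the variety of
composition series $0=M^0\subset\cdots\subset M^m=M$ with
$M^p/M^{p-1}\cong S_{j_p}$. A function $f\in\C[N]$ is determined by the
numbers $\langle f,\jj\rangle=(e^\dag_{j_m}\cdots e^\dag_{j_1}f)(1)$. We use
Lusztig's results \cite{Lu1,Lu2} in the following dual form (see
\cite{GLS1,GLS3}), where $\chi$ is the Euler characteristic.
\begin{itemize}
\item For each module $M$ there is a function $\vf_M\in\C[N]$ with
$\langle\vf_M,\jj\rangle=\chi(\F_\jj(M))$ for all $\jj$.
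\item On each irreducible component of a variety of $\La$-modules with fixed
dimension vector, $M\mapsto\vf_M$ takes a constant value on a dense open
subset. These values, one for each component, form a basis $\mathcal S^*$ of
$\C[N]$, the {\em dual semicanonical basis}.
\end{itemize}
A rigid module has an open orbit in its module variety, and an irreducible
component contains at most one open orbit. Hence {\em non-isomorphic rigid
modules $M$ give distinct elements $\vf_M$ of $\mathcal S^*$.}

\begin{Lem}\label{socle}
If $M$ is rigid, then $\max\{s\mid (e_i^\dag)^s\vf_M\neq0\}=[S_i,M]$ for all
$i\in I$.
\end{Lem}

\proof
Put $s=[S_i,M]$. No composition series of $M$ begins with $s+1$ factors
$S_i$. One that begins with $s$ such factors consists of a complete flag in
the $S_i$-isotypic part of the socle and a composition series of $\E_iM$.
So $(e_i^\dag)^{s+1}\vf_M=0$ and $(e_i^\dag)^s\vf_M=s!\,\vf_{\E_iM}$. The
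latter is nonzero because $\E_iM$ is rigid.
\cqfd

\subsection{}
The next proposition is due to \cite{GLS1,GLS3}. We keep the strategy of
\cite{GLS3}, which derives from \cite{CK}, and shorten it by working in the
complex of \ref{complex}.

\begin{Prop}\label{mult}
We have $\vf_M\vf_{M'}=\vf_{M\oplus M'}$. In the situation of
$(\ref{pair})$, we also have $\vf_M\vf_{M'}=\vf_E+\vf_{E'}$.
\end{Prop}

\proof
Fix $\jj$. Let $\mathcal P$ be the variety of pairs of chains of submodules
$(M^p)$, $(M'^p)$, $0\le p\le m$, going from $0$ to $M$ and from $0$ to
$M'$, such that at step $p$ one chain grows by $S_{j_p}$ and the other is
stationary. By the Leibniz rule,
$\langle\vf_M\vf_{M'},\jj\rangle=\chi(\mathcal P)$. For a cocycle $z$,
projecting to $M$ and intersecting with $M'$ defines a constructible map
$\F_\jj(E_z)\to\mathcal P$.

Fix a point of $\mathcal P$. Let $F(M,M')\subseteq C(M,M')$ be the
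subcomplex of cochains sending $M^p$ into $M'^p$ for all $p$, and let
$D(M,M')\subseteq\Ext^1(M,M')$ be the image of its $H^1$. The flags of
graded subspaces of $E_z$ inducing our two chains are
\[
E^p=\{(v'+hv,v)\mid v'\in M'^p,\ v\in M^p\},\qquad h\in C^0/F^0.
\]
Such a flag consists of submodules if and only if $z+\partial h\in F^1$.
The fibre is therefore an affine space if the class of $z$ lies in
$D(M,M')$, and is empty otherwise. So $\chi(\F_\jj(E_z))$ is the Euler
characteristic of the subset of $\mathcal P$ where this class lies in
$D(M,M')$. Taking $z=0$ gives the first formula.

Choose graded bases adapted to the two chains. No step is used by both
chains, so $F(M,M')$ is spanned by the elementary maps sending a basis
vector of $M$ to a basis vector of $M'$ which appears strictly earlier.
Hence $F(M',M)$ is the annihilator of $F(M,M')$ for the trace pairing. Thus
$H^1(F(M',M))\to\Ext^1(M',M)$ is the transpose of
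\[
\Ext^1(M,M')\to H^1\bigl(C(M,M')/F(M,M')\bigr),
\]
whose kernel is $D(M,M')$. It follows that $D(M',M)$ is the annihilator of
$D(M,M')$. If $\Ext^1(M,M')$ is a line, exactly one of these two spaces is
nonzero at each point of $\mathcal P$. Therefore
$\chi(\mathcal P)=\chi(\F_\jj(E))+\chi(\F_\jj(E'))$.
\cqfd

\section{Complete rigid modules in $\sub Q_J$}

\subsection{}
Let $Q_J=\bigoplus_{j\in J}Q_j$, and let $\CC=\sub Q_J$ be the category of
submodules of finite sums of copies of $Q_J$. Thus $M\in\CC$ if and only if
$[S_i,M]=0$ for all $i\in K$. So $\CC$ is closed under submodules and
extensions. If $M\in\CC$, no composition series of $M$ begins with an $S_i$
with $i\in K$, hence $\vf_M\in\C[N_K]$.

\begin{Prop}\label{bound}
Let $T_1,\ldots,T_m\in\CC$ be indecomposable and pairwise non-isomorphic,
with rigid direct sum. Then the monomials in $\vf_{T_1},\ldots,\vf_{T_m}$
are distinct elements of $\mathcal S^*$. In particular the $\vf_{T_p}$ are
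algebraically independent, and $m\le d$.
\end{Prop}

\proof
By Proposition~\ref{mult}, these monomials are the functions attached to the
pairwise non-isomorphic rigid modules $\bigoplus_pT_p^{a_p}$. They lie in
$\C[N_K]$, which has transcendence degree $d$.
\cqfd

If $m=d$, we call $T=T_1\oplus\cdots\oplus T_d$ {\em complete rigid}. So our
complete rigid modules are basic by definition. Write $\add T$ for the
category of finite sums of the $T_p$. By the proposition,
\begin{equation}\label{maximal}
M\in\CC\ \mbox{ and }\ T\oplus M\mbox{ rigid}\quad\Longrightarrow\quad
M\in\add T.
\end{equation}

A {\em trace} on $A=\End(T)$ is a linear form $\tau$ with
$\tau(fg)=\tau(gf)$. It vanishes on $\Hom(T_p,T_q)$ for $p\neq q$. By
summing over diagonal entries it extends to endomorphisms of objects of
$\add T$, and the identity $\tau(fg)=\tau(gf)$ persists. Since
$A/\rad A=\C^d$, the space of traces has dimension at least $d$. Equality
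holds if and only if every trace vanishes on $\rad A$, that is, if and only
if $\rad A$ is the linear span $[A,A]$ of the commutators.

\begin{Def}{\rm
A complete rigid module $T$ is {\em admissible} if the space of traces on
$\End(T)$ has dimension $d$, and the Cartan matrix $([T_p,T_q])$ has nonzero
determinant.}
\end{Def}

\subsection{}
For a submodule $V\subseteq Q_i$, put $\wt V=\varpi_i-\dimv V$. The
following facts are known (see \cite{GLS4,ST}). We deduce them from
(\ref{CB}).

\begin{Lem}\label{extremal}
Suppose that $\gamma=\wt V$ lies in $W\varpi_i$. Then $V$ is the only
submodule of $Q_i$ of weight $\gamma$, and
$[S_j,Q_i/V]=(\gamma,\alpha_j)^+$ for all $j\in I$.
\end{Lem}

\proof
For any submodule $V'\subseteq Q_i$ with dimension vector $v$, (\ref{CB})
gives
\[
(v,v)\le 2[V',V']\le2[V',Q_i]=2(\varpi_i,v),
\]
that is, $|\wt V'|\le|\varpi_i|=|\gamma|$. If $\wt V'=\gamma$, the weights
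of $V+V'$ and $V\cap V'$ lie in this ball and have midpoint $\gamma$. By
strict convexity they are equal, so $V'=V$.

Put $s=[S_j,Q_i/V]$ and $c=(\gamma,\alpha_j)$. Applying $\Hom(S_j,-)$ to
$0\to V\to Q_i\to Q_i/V\to0$ and using (\ref{CB}), we get
\[
s=\delta_{ij}-[S_j,V]+\dim\Ext^1(S_j,V)=c+[V,S_j]\ge c.
\]
On the other hand $\gamma-s\alpha_j$ is the weight of a submodule. So
$|\gamma-s\alpha_j|\le|\gamma|$, which reads $s(s-c)\le0$. Hence $s=c^+$.
\cqfd

\subsection{}
Let $\ii=(i_1,\ldots,i_r)$ be a reduced word for $w_0$ whose first $r_K$
letters form a word for $w_0^K$. For $0\le m\le r$ put
$u_m=s_{i_1}\cdots s_{i_m}$, and let $V_m(M)$ be the kernel of the
projection $M\to\E_{i_1}\cdots\E_{i_m}M$. Any homomorphism $f\colon M\to M'$
maps $V_m(M)$ into $V_m(M')$. Moreover $V_m(M)$ is the preimage of
$V_{m-1}(\E_{i_m}M)$. This has three consequences:
\begin{itemize}
\item[(a)] $V_{m-1}(M)\subseteq V_m(M)$;
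\item[(b)] $V_{m-1}(Q_i)=V_m(Q_i)$ if $i\neq i_m$;
\item[(c)] if $f$ factors through $M\to\E_{i_m}M$, it maps $V_m(M)$ into
$V_{m-1}(M')$.
\end{itemize}
As $\ii$ is reduced,
$(s_{i_{p+1}}\cdots s_{i_m}\varpi_i,\alpha_{i_p})\ge0$ for $p\le m$. So by
Lemma~\ref{extremal}, when $\E_{i_m},\ldots,\E_{i_1}$ are applied in turn to
$Q_i$, each acts on the weight of the kernel as the corresponding
reflection. Thus
\[
\wt V_m(Q_i)=u_m\varpi_i.
\]
For $m\ge r_K$ and $j\in K$ we have $(u_m\varpi_i,\alpha_j)\le0$, hence
$Q_i/V_m(Q_i)\in\CC$ by Lemma~\ref{extremal}. In the same way $Q_i/V_r(Q_i)$
has zero socle, so $V_r(Q_i)=Q_i$.

Put $L_i=Q_i/V_{r_K}(Q_i)$ and $L=\bigoplus_{i\in I}L_i$. The composition
factors of $V_{r_K}(Q_i)$ are labelled by $K$, so this module has no nonzero
map to an object of $\CC$. Hence $L_i$ is the largest quotient of $Q_i$ in
$\CC$. Since the $Q_i$ are the indecomposable projectives, $L$ is orthogonal
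to all objects of $\CC$, and each of them is a quotient of an object of
$\add L$. The vector $\dimv Q_i=\varpi_i-w_0\varpi_i$ is a nonzero dominant
weight, so it involves every simple root, and $L_i\neq0$. The $L_i$
therefore have distinct simple tops. (Up to numbering, they are the modules
$L_i$ of \cite{GLS}.) By (\ref{maximal}) they are summands of every complete
rigid module, and we always list them as the last $n$ summands. The indices
$1,\ldots,d-n$ are called {\em mutable}.

\subsection{}
For $r_K<m\le r$, define
\[
U_m=Q_{i_m}/V_{m-1}(Q_{i_m}),\qquad
\oU_m=Q_{i_m}/V_m(Q_{i_m}),\qquad
U_\ii=\bigoplus_{r_K<m\le r}U_m\in\CC.
\]
Comparing weights, we see that $\oU_m$ is a proper quotient of $U_m$. By
(b), $\oU_m=U_l$ if $l$ is the next position of the letter $i_m$ in $\ii$,
and $\oU_m=0$ if there is no such position. The $U_m$ have simple tops, and
they are the nonzero modules among the $\E_{i_1}\cdots\E_{i_m}Q_i$ with
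$m\ge r_K$ and $i\in I$. So $U_\ii$ is the initial module of
\cite[\S 7.2, \S 9.2]{GLS}.

\begin{Prop}\label{initial}
The module $U_\ii$ is complete rigid and admissible.
\end{Prop}

\proof
Let $R_r=Q=\bigoplus_{i\in I}Q_i$ and $R_{m-1}=Q\oplus\E_{i_m}R_m$. These
modules are rigid by Corollary~\ref{Erigid}, and every $U_m$ is a summand of
$R_0$. So $U_\ii$ is rigid.

Let $f\colon U_m\to U_l$, where either $l>m$, or $l=m$ and $f$ is not
invertible. We claim that $f$ factors through the projection
$\pi\colon U_m\to\oU_m$. Lift $f$ to $\hat f\colon Q_{i_m}\to Q_{i_l}$. If
$l>m$, then $\hat f$ maps $V_m(Q_{i_m})$ into
$V_m(Q_{i_l})\subseteq V_{l-1}(Q_{i_l})$. If $l=m$, then $\hat f$ is not
invertible, so it kills the simple socle of $Q_{i_m}$, and (c) applies. This
proves the claim.

The identity of $U_m$ does not factor through $\pi$, so
\[
[U_m,U_l]-[\oU_m,U_l]=\delta_{ml}\qquad(l\ge m).
\]
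Subtracting later rows from earlier ones thus makes the matrix $([U_m,U_l])$
unitriangular. Its determinant is $1$. In particular the $U_m$ are pairwise
non-isomorphic, and $U_\ii$ is complete.

Finally, let $\tau$ be a trace and $f$ a nilpotent endomorphism of $U_m$.
Write $f=g\pi$. Then $\tau(f)=\tau(\pi g)$, where $\pi g$ is a nilpotent
endomorphism of $\oU_m$. By descending induction on $m$ we get $\tau(f)=0$.
So every trace vanishes on the radical.
\cqfd

\section{Mutations in $\sub Q_J$}

\subsection{}
A {\em right $\add R$-approximation} of $M$ is a map $g\colon R^0\to M$ with
$R^0\in\add R$, through which every map $R\to M$ factors. One always exists,
for instance the evaluation map $R\otimes_\C\Hom(R,M)\to M$. The following
lemma is standard (compare \cite[\S 5]{GLS2}).

\begin{Lem}\label{approx}
Let $R,M\in\CC$ be rigid, with $L\in\add R$, and let $g\colon R^0\to M$ be a
right $\add R$-approximation. Then $g$ is onto and $R\oplus\ker g$ is rigid.
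\end{Lem}

\proof
The map $g$ is onto because $M$ is a quotient of an object of $\add L$. Put
$Z=\ker g$. As $\Hom(R,g)$ is onto, $\Ext^1(R,Z)$ embeds in
$\Ext^1(R,R^0)=0$. As $M$ is rigid, any map $Z\to M$ extends to $R^0$, and
therefore factors through $g$. So $\Hom(Z,g)$ is onto, and $\Ext^1(Z,Z)$
embeds in $\Ext^1(Z,R^0)=0$.
\cqfd

From now on $T$ is an admissible complete rigid module, $A=\End(T)$, and $k$
is a mutable index. We write $T=T_k\oplus\oT$.

\begin{Prop}\label{mutation}
Up to isomorphism, there is exactly one indecomposable module
$T_k^*\not\cong T_k$ in $\CC$ such that $\mu_k(T)=T_k^*\oplus\oT$ is
complete rigid. We have $\dim\Ext^1(T_k,T_k^*)=1$, and the middle terms of
the non-split sequences
\begin{equation}\label{exchange}
0\to T_k\to X_k\to T_k^*\to0,\qquad 0\to T_k^*\to Y_k\to T_k\to0
\end{equation}
belong to $\add\oT$.
\end{Prop}

\proof
Let $Z\in\CC$ be the kernel of a right $\add\oT$-approximation of $T_k$. By
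Lemma~\ref{approx}, $\oT\oplus Z$ is rigid. The long exact sequence
identifies $\Ext^1(T_k,Z)$ with the quotient $A'$ of $\End(T_k)$ by the maps
which factor through $\add\oT$. Now $A'$ is a nonzero local quotient algebra
of $A$. Since $\rad A=[A,A]$, we get $\rad A'=[A',A']\subseteq(\rad A')^2$.
Hence $A'=\C$. So $Z$ has an indecomposable summand $T_k^*$ with
$\dim\Ext^1(T_k,T_k^*)=1$. It is not in $\add T$, and therefore
$T_k^*\oplus\oT$ is complete rigid.

Let $0\to M'\to E\to M\to0$ be either of the sequences (\ref{exchange}).
Then $E$ lies in $\CC$ and is orthogonal to $\oT$. The connecting maps from
$\End(M)$ and $\End(M')$ to the line $\Ext^1(M,M')$ are onto. As $M$ and
$M'$ are rigid, it follows that $\Ext^1(M,E)=0$ and $\Ext^1(E,M')=0$. Hence
$E$ is also orthogonal to itself. By (\ref{maximal}), $E$ lies in both
$\add T$ and $\add\mu_k(T)$, so it lies in $\add\oT$.

For uniqueness, let $R\in\CC$ be such that $R\oplus\oT$ is rigid. By
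Corollary~\ref{max}, $\Hom(R,-)$ is exact on one of the two sequences, say
$0\to M'\to E\to M\to0$. Then $\Ext^1(R,M')$ embeds in $\Ext^1(R,E)=0$. By
(\ref{maximal}), $R$ lies in $\add(M'\oplus\oT)$, which is $\add T$ or
$\add\mu_k(T)$.
\cqfd

\begin{Lem}\label{disjoint}
The modules $X_k$ and $Y_k$ have no common indecomposable summand.
\end{Lem}

\proof
Consider first the summand $L_i$. By Corollaries~\ref{Erigid} and~\ref{max},
$\Hom(-,\rad L_i)$ is exact on one of the sequences (\ref{exchange}), say
$0\to M'\to E\to M\to0$. So is $\Hom(-,L_i)$. A surjection from $M$ or $M'$
to $L_i$ would split, which is impossible. So every map from $M$ or $M'$ to
$L_i$ lands in $\rad L_i$. Counting dimensions, we get
$[E,\rad L_i]=[E,L_i]$, and $L_i$ is not a summand of $E$.

To treat the other summands, let $\rr$ be the radical of the category
$\add T$, and let $l$ be any mutable index. Every map in $\rr$ ending at
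$T_l$ factors through $g_l\colon Y_l\to T_l$. This holds for maps from $T_p$
with $p\neq l$ because $\Ext^1(T_p,T_l^*)=0$, and for maps from $T_l$
because $\dim\Ext^1(T_l,T_l^*)=1$. The maps killed by $g_l$ factor through
$T_l^*\notin\add T$, so they lie in $\rr$. Hence the components of $g_l$
form a basis, modulo $\rr^2$, of the maps in $\rr$ ending at $T_l$. Dually,
the components of $T_l\to X_l$ form such a basis for the maps starting
at~$T_l$.

Write $A=\C\Gamma/\mathcal I$, where $\Gamma$ is the Gabriel quiver of $A$,
and where the arrows ending at each mutable vertex $l$ represent the
components of $g_l$. Let $\rho\in\mathcal I$ be a combination of paths from
$l$ to $l$. Write $\rho=\sum_c c\rho_c$, with $c$ running over the arrows
ending at $l$. The $\rho_c$ are the components of a map $h\colon T_l\to Y_l$
with $g_lh=0$. Thus $h$ factors through $T_l^*$ and, as $T_l$ is rigid, it
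can be written as a composition
\[
T_l\to X_l\to T_l^*\to Y_l.
\]
Both $T_l\to X_l$ and $X_l\to Y_l$ lie in $\rr$, so $h\in\rr^2$. Therefore
no path of length $2$ occurs in $\rho$.

Suppose now that $T_l$, with $l$ mutable, is a summand of both $X_k$ and
$Y_k$. Then $l\neq k$, and $\Gamma$ has arrows $a\colon k\to l$ and
$b\colon l\to k$. The sum of the coefficients of $ab$ and $ba$ is a trace on
$\C\Gamma$. We have just seen that it vanishes on $\mathcal I$. It thus
defines a trace on $A$ with value $1$ at $ab\in\rad A$, contrary to
admissibility.
\cqfd

\subsection{}
We regard $J$ as disjoint from $[1,d]$. Define a matrix $\tB(T)$, with rows
labelled by $[1,d]\sqcup J$ and columns by the mutable indices, as follows.
For $p\in[1,d]$, let $b_{pk}$ be the multiplicity of $T_p$ in $Y_k$ minus
its multiplicity in $X_k$. For $j\in J$, let
\[
b_{jk}=[S_j,X_k]-[S_j,Y_k].
\]
Let $B(T)$ be the submatrix with rows in $[1,d]$. Lemma~\ref{disjoint} and
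Corollary~\ref{max} give
\begin{gather}
Y_k=\bigoplus_{p=1}^d T_p^{\,b_{pk}^+},\qquad
X_k=\bigoplus_{p=1}^d T_p^{\,b_{pk}^-},\label{middle}\\
[S_j,T_k]+[S_j,T_k^*]=[S_j,Y_k]+b_{jk}^+=[S_j,X_k]+b_{jk}^-.\label{degree}
\end{gather}
Applying $\Hom(T_p,-)$ and $\Hom(-,T_p)$ to the sequences (\ref{exchange}),
we obtain
\begin{equation}\label{inverse}
[T_p,Y_k]-[T_p,X_k]=-\delta_{pk},\qquad [Y_k,T_p]-[X_k,T_p]=\delta_{pk}.
\end{equation}
For $k$ and $l$ mutable, the number
$[Y_k,Y_l]-[Y_k,X_l]-[X_k,Y_l]+[X_k,X_l]$ is therefore equal both to
$b_{kl}$ and to $-b_{lk}$. So the mutable part of $\tB(T)$ is
skew-symmetric.

Introduce the square matrix, with rows and columns labelled by
$[1,d]\sqcup J$,
\[
\tC(T)=\begin{pmatrix}\bigl([T_p,T_q]\bigr)&0\\[1mm]
\bigl([S_j,T_q]\bigr)&\mathrm{Id}\end{pmatrix}.
\]
Its determinant is that of the Cartan matrix. Let $\bb_k$ be the $k$th
column of $\tB(T)$, and let $\ee_k$ be the $k$th coordinate vector. The
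first identity of (\ref{inverse}) and the definition of $b_{jk}$ say that
\begin{equation}\label{column}
\bb_k=-\tC(T)^{-1}\ee_k.
\end{equation}

\begin{Prop}\label{matrix}
The module $T'=\mu_k(T)$ is admissible, and $\tB(T')$ is the mutation of
$\tB(T)$ in direction $k$.
\end{Prop}

\proof
(a) Put $Z=Y_k\oplus\oT\in\add\oT$, and consider the exact sequence
\[
0\to T_k^*\stackrel{\iota}{\to}Z\to T\to0.
\]
Let $\tau'$ be a trace on $\End(T')$. Since $\Ext^1(Z,T_k^*)=0$, each
$f\in\End(T)$ lifts to some $f_0\in\End(Z)$, which restricts to
$f_1\in\End(T_k^*)$. Another lift changes $(f_0,f_1)$ by
$(\iota h,h\iota)$ for some $h\colon Z\to T_k^*$. Hence
\[
\tau(f)=\tau'(f_0)-\tau'(f_1)
\]
is well defined. Lifts can be added and composed, so $\tau$ is a trace on
$\End(T)$. It agrees with $\tau'$ on $\End(\oT)$.

Suppose that $\tau=0$. Then $\tau'$ vanishes on $\End(\oT)$, hence on
$\End(Z)$. Since $\Ext^1(T,Z)=0$, every endomorphism of $T_k^*$ extends to
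$Z$, and so occurs as some $f_1$. Thus $\tau'=0$. The linear map
$\tau'\mapsto\tau$ is therefore injective, and the space of traces on
$\End(T')$ has dimension $d$.

(b) Let $\tP$ be the identity matrix of size $d+|J|$ with its $k$th column
replaced by $\bb_k^+-\ee_k$. Let $P$ be obtained from $\tP$ by setting to
$0$ the entries of this column in the rows $j\in J$. Both matrices are their
own inverses, because $b_{kk}=0$. The second sequence of (\ref{exchange})
gives
\begin{align*}
[R,T_k^*]&=[R,Y_k]-[R,T_k]\qquad(R\in\add T'),\\
[T_k^*,R]&=[Y_k,R]-[T_k,R]\qquad(R\in\add T).
\end{align*}
Together with (\ref{middle}) and (\ref{degree}), this means that
\[
\tC(T')=P^{\,t}\,\tC(T)\,\tP.
\]
(For the entry $(k,k)$, use the first identity with $R=T_k^*$ and then the
second.) So $\tC(T')$ is invertible, and $T'$ is admissible.

We can now apply (\ref{column}) to $T'$. The columns of $\tB(T')$ are
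$\bb'_l=-\tP\,\tC(T)^{-1}P^{\,t}\ee_l$. We have $P^{\,t}\ee_k=-\ee_k$, and
$P^{\,t}\ee_l=\ee_l+b_{lk}^+\ee_k$ for mutable $l\neq k$. Since
$b_{lk}^+=b_{kl}^-$, we find $\bb'_k=-\bb_k$ and
\[
\bb'_l=\tP(\bb_l+b_{kl}^-\bb_k)
=\bb_l+b_{kl}^-\bb_k+b_{kl}(\bb_k^+-2\ee_k)\qquad(l\neq k).
\]
This is the rule (\ref{FZ}).
\cqfd

\section{Cluster algebra structures on $\C[N_K]$ and $\C[B_K^-\backslash G]$}

\subsection{}
By Propositions~\ref{initial}, \ref{mutation} and \ref{matrix}, we may apply
any sequence of mutations to $U_\ii$, and all the resulting modules are
admissible. Let $\R_J$ be the set of their isomorphism classes.

\begin{Lem}
The set $\R_J$ is the same for all choices of $\ii$.
\end{Lem}

\proof
By Lemma~\ref{extremal}, $U_m$ depends only on $i_m$ and the weight
$u_{m-1}\varpi_{i_m}$. So $U_\ii$ does not depend on the word chosen for
$w_0^K$. Any two choices of the remaining $d$ letters are related by braid
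moves. Exchanging two commuting letters only permutes the $U_m$. A move
$(i,j,i)\to(j,i,j)$, following a prefix with product $u$, changes three of
the weights as follows:
\[
(u\varpi_i,\ u\varpi_j,\ us_is_j\varpi_i)\ \longrightarrow\
(u\varpi_j,\ u\varpi_i,\ us_js_i\varpi_j).
\]
The two complete rigid modules thus share at least $d-1$ summands. By the
uniqueness in Proposition~\ref{mutation}, they are isomorphic or each is a
mutation of the other.
\cqfd

For $T\in\R_J$, put $\x(T)=(\vf_{T_1},\ldots,\vf_{T_d})$.

\begin{Thm}\label{thm1}
\begin{itemize}
\item[(i)] The pairs $(\x(T),B(T))$, $T\in\R_J$, are the seeds of a cluster
algebra $\A_J\subseteq\C[N_K]$. Its rank is $d-n$.
\item[(ii)] Its coefficient ring is the polynomial ring
$\C[\vf_{L_i}\mid i\in I]$.
\item[(iii)] Its cluster monomials lie in the dual semicanonical basis
$\mathcal S^*\cap\C[N_K]$. In particular they are linearly independent.
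\end{itemize}
\end{Thm}

\proof
The family $\x(T)$ is algebraically independent by Proposition~\ref{bound},
so $(\x(T),B(T))$ is a seed. Proposition~\ref{mult} gives
\begin{equation}\label{rel}
\vf_{T_k}\vf_{T_k^*}=\vf_{Y_k}+\vf_{X_k}.
\end{equation}
By (\ref{middle}), this is the exchange relation (\ref{FZ}). In view of
Proposition~\ref{matrix}, the map $T\mapsto(\x(T),B(T))$ therefore commutes
with mutation. This proves (i) and (ii). Assertion (iii) follows from
Proposition~\ref{bound}.
\cqfd

\subsection{}
Let $\widetilde{\x}(T)$ be the family formed by the lifts
$\widetilde{\vf_{T_p}}\ (1\le p\le d)$ and the minors $\Delta_j\ (j\in J)$.

\begin{Thm}\label{thm2}
\begin{itemize}
\item[(i)] The families $\widetilde{\x}(T)$, $T\in\R_J$, are the clusters of
a cluster algebra $\widetilde{\A}_J\subseteq\C[B_K^-\backslash G]$. Its rank
is $d-n$.
\item[(ii)] Its coefficient ring is the polynomial ring on the $n+|J|$
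elements $\widetilde{\vf_{L_i}}\ (i\in I)$ and $\Delta_j\ (j\in J)$.
\item[(iii)] The exchange matrix of $\widetilde{\x}(T)$ is $\tB(T)$. That
is, it consists of $B(T)$ and one further row for each $j\in J$, with
entries $b_{jk}=\dim\Hom(S_j,X_k)-\dim\Hom(S_j,Y_k)$.
\end{itemize}
\end{Thm}

\proof
By (\ref{lift}) and Lemma~\ref{socle}, every rigid $M\in\CC$ satisfies
\[
\widetilde{\vf_M}=\vf_M\prod_{j\in J}\Delta_j^{[S_j,M]}.
\]
The $\vf_{T_p}$ have degree $0$ and the $\Delta_j$ have linearly independent
degrees, so $\widetilde{\x}(T)$ is algebraically independent. Multiply
(\ref{rel}) by $\prod_j\Delta_j^{[S_j,T_k]+[S_j,T_k^*]}$. Using
(\ref{degree}), we obtain
\[
\widetilde{\vf_{T_k}}\,\widetilde{\vf_{T_k^*}}
=\widetilde{\vf_{Y_k}}\prod_{j\in J}\Delta_j^{b_{jk}^+}
+\widetilde{\vf_{X_k}}\prod_{j\in J}\Delta_j^{b_{jk}^-}.
\]
By (\ref{middle}), this is the exchange relation of the seed
$(\widetilde{\x}(T),\tB(T))$. Proposition~\ref{matrix} now shows that
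$T\mapsto(\widetilde{\x}(T),\tB(T))$ commutes with mutation.
\cqfd

\begin{example}{\rm
Take $G=SL_4$, $J=\{2\}$ and $\ii=(1,3,2,1,3,2)$. Then
$U_\ii=S_2\oplus L_1\oplus L_2\oplus L_3$, where $L_2=Q_2$ and $L_1$, $L_3$
are the two submodules of $Q_2$ of length $2$. The only mutable summand is
$T_1=S_2$, and the sequences (\ref{exchange}) are
\[
0\to S_2\to L_1\oplus L_3\to\rad Q_2\to0,\qquad
0\to\rad Q_2\to Q_2\to S_2\to0.
\]
The additional entry of $\tB$ is $[S_2,L_1\oplus L_3]-[S_2,Q_2]=1$. In
Pl\"ucker coordinates, the exchange relation of Theorem~\ref{thm2} reads
$p_{13}p_{24}=p_{34}p_{12}+p_{14}p_{23}$, where $p_{12}=\Delta_2$.
\finex}
\end{example}

\subsection{}
The two theorems involve only the modules of $\R_J$. We note that one
application of classical tilting theory shows that {\em every} complete
rigid module $T\in\CC$ is admissible. Propositions~\ref{mutation}
and~\ref{matrix} thus also recover \cite[Prop.~8.1, Prop.~8.2]{GLS} in full.

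Indeed, put $U=U_\ii$. By Lemma~\ref{approx} and (\ref{maximal}), there is
an exact sequence $0\to T^1\to T^0\to U\to0$ with $T^0,T^1\in\add T$. It
gives a projective resolution of the $\End(T)$-module $\Hom(T,U)$. The map
$\Hom(T^0,U)\to\Hom(T^1,U)$ is onto, with kernel $\End(U)$. So $\Hom(T,U)$
has projective dimension at most $1$, no self-extensions, and endomorphism
algebra $\End(U)$. Having $d$ non-isomorphic indecomposable summands, it is
a tilting module \cite{Bo}, as in \cite[Prop.~2.5]{GLS2}. Hence $\End(T)$
and $\End(U)$ are derived equivalent. Derived equivalent algebras $A$ have
the same Cartan determinant \cite{Ha} and the same $\dim A/[A,A]$ \cite{Ke},
so $T$ is admissible.

\end{document}
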